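\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the neighbourhood theorem\\ in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bailey, Cavalcanti and van der Leer Dur\'an found conditions under which a generalized complex structure is $B$-field equivalent to a holomorphic Poisson structure near a submanifold. They deduced this from a rigidity theorem for holomorphic Poisson manifolds with boundary. We give a simpler proof of both results, in which the boundary is replaced by a steep weight on an exterior collar. One $L^2$ inequality and interior elliptic regularity then take the place of Hodge theory for families of almost complex structures, and convergence reduces to a recursion for a single sequence of numbers. The proof also shows that the hypothesis of $3$-convexity can be dropped from both theorems.
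\end{abstract}

\tableofcontents

\section{Introduction}

How much of a generalized complex manifold can be described by holomorphic data? Near a point of complex type the answer is all of it: Bailey \cite{Ba} showed that a $B$-field turns the structure into a holomorphic Poisson structure. Near a submanifold one expects, as in complex geometry, that convexity and cohomology will enter. Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL} confirmed this. Their neighbourhood theorem gives the same conclusion around a compact Abelian Poisson brane, provided that the zero section of the normal bundle has a $2$- and $3$-convex neighbourhood with $H^{0,2}=0$. It follows by rescaling from their rigidity theorem, which says that on a compact manifold with boundary satisfying these conditions, being holomorphic Poisson up to a $B$-field is an open property.

The difficulty lies in the rigidity theorem. Its linearization is a $\delbar$-equation for an almost complex structure which depends on the unknown and need not be integrable. The proof in \cite{BCL}, the only one we know of, solves this equation with the Neumann operator of the varying structure. For this it needs the Hodge theory for families developed in \cite{vdL}, with estimates of every order up to the boundary and control of their dependence on the structure. The error caused by non-integrability is handled by a second boundary value problem, in degree three, which is the source of the $3$-convexity hypothesis. These estimates feed a Nash--Moser scheme consisting of two inductions on four inequalities each.

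Our aim is to prove both theorems, assuming only $2$-convexity, without these boundary value problems (Theorems \ref{thm:rigid} and \ref{thm:nbhd}). We extend the structure across the boundary, accepting a failure of integrability which vanishes there to infinite order, and put a steep weight on the added collar. Integration by parts and a compactness argument give an $L^2$ inequality in degree two which is uniform in the weight and in the almost complex structure. We then run Newton's method on neighbourhoods which shrink down to the original manifold. The original boundary is in the interior at every stage, so all higher derivatives are controlled by interior elliptic estimates. The iteration still contains a smoothing step, as in Moser \cite{Mo}, but only one norm of the error has to be followed.

Apart from standard facts on elliptic regularity, extension and smoothing, the one analytical result we quote is Kohn's classical regularity theorem. It is applied once, to the fixed complex structure, to translate the hypothesis $H^{0,2}=0$ into $L^2$ terms.

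Several ingredients come from earlier work. The weighted integration by parts, the treatment of negative Levi eigenvalues and the use of weak limits along increasing weights are H\"ormander's \cite{Ho}. The idea of reaching smoothness up to the boundary through $L^2$ estimates on shrinking neighbourhoods was used for the linear $\delbar$-equation by Dufresnoy \cite{Du}. The rescaling which leads from rigidity to the neighbourhood theorem is that of \cite{BCL}, and we include it with proof. The analogous problem for complex structures was treated by Hamilton \cite{Ha1} with Neumann operators, and by Gong and Shi \cite{GS} with homotopy formulas which also involve a slightly larger domain.

Section \ref{sec:gcg} fixes definitions and Section \ref{sec:def} contains the algebra of deformations. The weighted inequality is proved in Section \ref{sec:est}. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

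\section{Generalized complex geometry}\label{sec:gcg}

We recall what is needed to state the theorems. A general reference is \cite{Gu1}.

\subsection{Generalized complex structures}

Let $H$ be a closed three-form on $M$. For sections $s=X+a$ and $s'=X'+a'$ of $\T M=TM\oplus T^*M$ put
\[
\langle s,s'\rangle=\tfrac12\big(a(X')+a'(X)\big),\qquad
\lb s,s'\rb=[X,X']+\mathcal L_Xa'-\iota_{X'}da-\iota_{X'}\iota_XH.
\]
A two-form $B$ acts orthogonally by $e^Bs=s+\iota_XB$, and
\begin{equation}\label{eq:B}
\lb e^Bs,e^Bs'\rb=e^B\lb s,s'\rb+\iota_{X'}\iota_X\,dB.
\end{equation}
Thus closed two-forms, or \emph{$B$-fields}, are symmetries. A general two-form is a \emph{change of splitting}, which replaces $H$ by $H+dB$.

On a Lagrangian subbundle $L\subset\T M_\C$ the expression $\cN_L(s_1,s_2,s_3)=2\langle\lb s_1,s_2\rb,s_3\rangle$ is a tensor, and it vanishes exactly when $L$ is involutive. A \emph{generalized complex structure} is an orthogonal complex structure $\J$ on $\T M$ whose $+i$-eigenbundle $L$ is involutive. For $H=0$, a holomorphic Poisson structure $(I,\sigma)$ gives the example
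\[
L=T^{0,1}M\oplus\{a+\sigma a: a\in T^{*1,0}M\},
\]
and a generalized complex structure is of this form if and only if $\J(TM)=TM$ (see \cite{Gu1,Gu2}).

\subsection{Abelian Poisson branes}\label{sec:branes}

\begin{defn}[\cite{BCL}]
A \emph{Poisson brane} in $(M,H,\J)$ is a submanifold $Y$ with $\J N^*Y=N^*Y$, together with a two-form $B_Y$ on $Y$ such that $dB_Y=H|_Y$ and
\[
\tau=\{X+a\in TY\oplus T^*M|_Y:\ a|_{TY}=\iota_XB_Y\}
\]
is $\J$-invariant. It is \emph{Abelian} if $\lb s,s'\rb|_Y=0$ for all local sections $s,s'$ of $L$ which lie in $N^*Y_\C$ along $Y$.
\end{defn}

The neighbourhood theorem refers to a complex structure $I$ on the total space of $NY$, defined as follows. The projection of $L\cap\tau_\C$ to $TY_\C$ is the bundle $T^{0,1}Y$ of a complex structure on $Y$. The bundle $N^{*1,0}Y=L\cap N^*Y_\C$ has the holomorphic structure
\begin{equation}\label{eq:hol}
\delbar_va=\lb\tilde v,\tilde a\rb|_Y,
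\end{equation}
where $\tilde v,\tilde a$ are sections of $L$ such that $\tilde v|_Y\in\tau_\C$ lifts $v\in T^{0,1}Y$ and $\tilde a|_Y=a$. Holomorphic coordinates for $I$ consist of holomorphic coordinates on $Y$ and a holomorphic frame of $N^{*1,0}Y$, whose members are viewed as fibrewise linear functions.

On a tubular neighbourhood of $Y$, the relative Poincar\'e lemma gives a primitive of $H$ which pulls back to $B_Y$. Changing the splitting by minus this primitive, we arrange that $H=0$ near $Y$ and $\tau=TY\oplus N^*Y$. We call such a splitting \emph{adapted} to the brane.

\section{Deformations of holomorphic Poisson structures}\label{sec:def}

Let $H=0$ and fix an almost complex structure $I$, to which all types refer. No integrability is assumed in this section. A Lagrangian subbundle $L$ transverse to $T^{1,0}\oplus T^{*0,1}$ is a graph, spanned by the elements
\[
\hat Z=Z+\phi Z+\iota_ZF\quad(Z\in T^{0,1}),\qquad
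\hat a=a-\phi^*a+\pi a\quad(a\in T^{*1,0}),
\]
for a unique $(2,0)$-bivector $\pi$, map $\phi\colon T^{0,1}\to T^{1,0}$ and $(0,2)$-form $F$. Every such triple defines a Lagrangian. A holomorphic Poisson structure $(I,\sigma)$ has the triple $(\sigma,0,0)$, and we measure a deformation of it by $\ve=(\pi-\sigma,\phi,F)$.

Put $V=(1+\phi)T^{0,1}$. If $L$ is generalized complex and $F=0$, then $V\subset L$ and $\overline V\subset\overline L$. Hence $TM_\C=V\oplus\overline V$ is $\J$-invariant, and $L$ is holomorphic Poisson. So our task is to remove $F$ by a $B$-field.

For a complex $q$-form $\beta$, let $p\beta$ be the $(0,q)$-form which agrees with $\beta$ on $V$, and define
\[
D=p\circ d\colon\Omega^{0,q}\to\Omega^{0,q+1}.
\]
This derivation depends only on $\phi$, and equals $\delbar$ when $\phi=0$. Writing $v_j=Z_j+\phi Z_j$, we measure the non-integrability of $V$ by the tensor
\[
R(Z_1,Z_2)=[v_1,v_2]\bmod V\ \in\ TM_\C/V\cong T^{1,0}.
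\]
The first part of the next lemma is a form of two components of the Maurer--Cartan equation.

\begin{lem}\label{lem:alg}
\begin{itemize}
\item[(a)] We have $DF(Z_1,Z_2,Z_3)=\cN_L(\hat Z_1,\hat Z_2,\hat Z_3)$ and
\[
a(R(Z_1,Z_2))=\cN_L(\hat Z_1,\hat Z_2,\hat a)-dF(v_1,v_2,\pi a).
\]
\item[(b)] For every form $\beta$ we have $p\,d\beta=Dp\beta+R*\beta$, where $*$ is a pointwise bilinear operation with coefficients polynomial in $\phi$. In particular $D^2\alpha=-R*d\alpha$.
\item[(c)] If $b$ is a two-form and $e^bL$ has the triple $(\pi',\phi',F')$, then
\[
(F'-F-pb)(Z_1,Z_2)=b\big(v_1,(\phi'-\phi)Z_2\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Note that $\hat Z_j=e^Fv_j$ and $\hat a=e^F\hat a$. By \eqref{eq:B}, $\lb\hat Z_1,\hat Z_2\rb=e^F[v_1,v_2]+\iota_{v_2}\iota_{v_1}dF$. Pair this with $\hat Z_3$ and with $\hat a$.

(b) The form $\gamma=\beta-p\beta$ vanishes on $V$. Cartan's formula therefore reduces to
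\[
d\gamma(v_0,\dots,v_q)=\sum_{j<k}(-1)^{j+k}\gamma\big(R(Z_j,Z_k),v_0,\dots,v_q\big),
\]
with $v_j,v_k$ omitted on the right. This is the first claim, and $\beta=d\alpha$ gives the second.

(c) Both $e^b\hat Z_1$ and $Z_2+\phi'Z_2+\iota_{Z_2}F'$ lie in $e^bL$. The identity says that their pairing is zero.
\end{proof}

\section{Weighted estimates on complex manifolds with boundary}\label{sec:est}

Let $(M,I)$ be a compact complex manifold with boundary, of complex dimension $n$. Forms on $M$ are smooth up to the boundary, and $H^{0,2}(M,I)$ is computed with such forms. We assume $n\ge2$, since otherwise there are no $(0,2)$-forms to remove.

Attach an exterior collar to $M$ to obtain a compact manifold $M'$. Choose a smooth function $r$ which is negative on the interior of $M$ and positive outside $M$, with $dr\ne0$ on $\del M$. Write $M_s=\{r\le s\}$. We take $M'=M_{r_0}$, where the small number $r_0>0$ will be fixed in Lemma \ref{lem:basic}. If $\del M=\emptyset$, take $M'=M$ and $r=-1$. Extend $I$ to an almost complex structure on $M'$ and fix a Hermitian metric. We write $|\cdot|_k$ for $C^k$ norms and $\|\cdot\|$ for the $L^2$ norm, over $M'$ unless a subscript indicates another set.

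\subsection{Convexity}

The \emph{Levi form} is the Hermitian form $\del\delbar r(\bar v,v)$ on $T^{0,1}M\cap T\del M_\C$.

\begin{defn}
The manifold $(M,I)$ is \emph{$q$-convex}, or satisfies condition $Z(q)$, if at each boundary point the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues.
\end{defn}

\begin{thm}[Kohn, {\cite[Chapter III]{FK}}]\label{thm:kohn}
Let $(M,I)$ be $2$-convex. In the space of $L^2$ forms of type $(0,2)$ on $M$, the orthogonal projection onto the distributional kernel of $\delbar$ maps $\Omega^{0,2}(M)$ to itself.
\end{thm}

In the usual notation this projection is $\delbar\delbar^*N$ plus the harmonic projection. The theorem uses the complex structure only on $M$; see \cite{vdL} for a formulation without an ambient manifold. We need just one consequence: \emph{if also $H^{0,2}(M,I)=0$, then every $\delbar$-closed $L^2$ form of type $(0,2)$ is an $L^2$ limit of forms $\delbar\alpha$ with $\alpha\in\Omega^{0,1}(M)$.} To see this, approximate it by smooth forms and project.

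\subsection{The basic estimate}

Given $\phi$ and a real function $w$ on $M'$, put
\[
D_w=e^{-w}De^{w}=D+Dw\wedge,\qquad Q(u)=\|D_wu\|^2+\|D_w^*u\|^2,
\]
where $D_w^*$ is the formal adjoint. A \emph{test form} is a smooth $(0,2)$-form with compact support in the interior of $M'$. The following computation is H\"ormander's \cite{Ho}. We carry it out to show that it needs no integrability and is uniform in $\phi$ and $w$.

\begin{lem}\label{lem:basic}
Let $(M,I)$ be $2$-convex. There are $r_0,\delta_0,\mu_0,C_0>0$ such that, if $|\phi|_2\le\delta_0$ and $w=\chi(r)$ with $\chi''\ge\mu_0\chi'\ge0$, then all test forms satisfy
\[
\int_{r\ge-r_0}\chi'(r)|u|^2\le C_0\big(Q(u)+\|u\|^2\big).
\]
\end{lem}

\begin{proof}
The commutators of $D_w$ and $D_w^*$ with a cutoff function are bounded and do not involve $w$. By a partition of unity it is enough to treat forms supported near a given point $x\in\del M$, and then to take $r_0$ small. All constants below are independent of $\chi$ and $\phi$.

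Choose an orthonormal frame $\omega^1,\dots,\omega^n$ of $T^{*0,1}$ near $x$ with $\omega^n=Dr/|Dr|$. By the Gram--Schmidt process we can take it to be a smooth function of the point and of the value of $\phi$. The dual frame $v_1,\dots,v_n$ of $V$ has $v_jr=0$ for $j<n$. Write
\[
[v_j,\bar v_k]=\sum_l\big(a_{jk}^lv_l+b_{jk}^l\bar v_l\big),\qquad
r_{jk}=\bar v_kv_jr+\sum_la_{jk}^l\,v_lr.
\]
The matrix $(r_{jk})$ is Hermitian. For $\phi=0$ its block $j,k<n$ at $x$ is the Levi form, which we may take to be diagonal with entries $\ell_1,\dots,\ell_{n-1}$. Let $J=\{j<n:\ell_j<0\}$.

Let $A_j=v_j+(v_jw)$ act on the coefficients of forms, and let $\iota_j$ be the adjoint of $\omega^j\wedge$. Up to bounded terms of order zero, $D_w=\sum\omega^j\wedge A_j$ and $D_w^*=\sum\iota_jA_j^*$. Also $A_j^*=-\bar v_j+(\bar v_jw)-\operatorname{div}\bar v_j$, which gives
\begin{equation}\label{eq:comm}
[A_j,A_k^*]=w_{jk}-\sum_la_{jk}^lA_l+\sum_lb_{jk}^lA_l^*+O(1),\qquad
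w_{jk}=2\chi'r_{jk}+2\chi''(v_jr)(\bar v_kr).
\end{equation}
Put $\mathcal A^2=\sum\|A_ju\|^2$ and $\mathcal E=\mathcal A\|u\|+\|u\|^2$. When \eqref{eq:comm} is applied to one coefficient of $u$ and paired with another, all terms other than $w_{jk}$ contribute $O(\mathcal E)$. For the terms with $A_l^*$ this is seen by moving $A_l^*$ to the other side.

The relation $\iota_k(\omega^j\wedge u)=\delta_{jk}u-\omega^j\wedge\iota_ku$ and integration by parts give
\[
\Big\|\sum_j\omega^j\wedge A_ju\Big\|^2+\Big\|\sum_j\iota_jA_j^*u\Big\|^2
=\mathcal A^2+\sum_{j,k}\big([A_j,A_k^*]\iota_ku,\iota_ju\big).
\]
Moreover $0\le\|A_j^*u\|^2=\|A_ju\|^2+([A_j,A_j^*]u,u)$. Hence
\[
\mathcal A^2+\sum_{j,k}(w_{jk}\iota_ku,\iota_ju)\le2Q(u)+C\mathcal E,\qquad
-\|A_ju\|^2-(w_{jj}u,u)\le C\mathcal E.
\]
Let $0<\theta<1$. Add to the first inequality $1-\theta$ times the second, for each $j\in J$. As $\chi''\ge\mu_0\chi'$, we obtain
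\begin{equation}\label{eq:h}
\theta\mathcal A^2+2\int\chi'(r)\,h(u)\le2Q(u)+C\mathcal E,
\end{equation}
where
\[
h(u)=\sum_{j,k}r_{jk}\langle\iota_ku,\iota_ju\rangle-(1-\theta)\sum_{j\in J}r_{jj}|u|^2+\mu_0|Dr|^2|\iota_nu|^2 .
\]

Consider $h$ at $x$ for $\phi=0$. On $\ker\iota_n$ it is diagonal in the basis $\omega^K$, where $K\subset\{1,\dots,n-1\}$ has two elements. As $\theta\to0$ its entries tend to
\[
\sum_{j\in K\setminus J}\ell_j+\sum_{j\in J\setminus K}|\ell_j|.
\]
This is positive by $2$-convexity: if at least $n-2$ of the $\ell_j$ are positive then $K$ contains the index of one, and if at least three are negative then $J\not\subset K$. Fix $\theta$ so small that $h$ is positive definite on $\ker\iota_n$, and then $\mu_0$ so large that $h$ is positive definite. By continuity $h(u)\ge|u|^2/C$ near $x$ for all $\phi$ that are small in $C^1$. Since $C\mathcal E\le\theta\mathcal A^2+C'\|u\|^2$, the lemma follows from \eqref{eq:h}.
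\end{proof}

We take $\delta_0$ so small that $p$ restricts to a real isomorphism $T^*M'\to T^{*0,1}$ with uniformly bounded inverse. Then the operator
\[
\square=D_wD_w^*+D_w^*D_w,
\]
whose principal symbol at a real covector $\zeta$ is the scalar $|p\zeta|^2$, is uniformly elliptic.

\subsection{Replacing the boundary by a weight}

Fix $\mu\ge\max(\mu_0,1/r_0,6C_0)$, and a smooth nondecreasing function $\kappa$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large parameter $\lambda$ we set from now on
\[
\rho=\lambda^{-1/4},\qquad
\chi(s)=e^{\mu s}+\lambda\int_0^se^{\mu t}\kappa(t/\rho)\,dt,\qquad w=\chi(r),\qquad w_0=e^{\mu r}.
\]
Then $\chi''\ge\mu\chi'>0$, $w>0$ and $|dw|_k\le C_k\lambda^{k+1}$. Furthermore
\begin{equation}\label{eq:w}
w=w_0\ \text{ on } M_\rho,\qquad \chi'(r)\ge\lambda\ \text{ for } r\ge2\rho,\qquad w\ge\lambda^{3/4}\ \text{ for } r\ge3\rho.
\end{equation}

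\begin{prop}\label{prop:gap}
Let $(M,I)$ be $2$-convex with $H^{0,2}(M,I)=0$. There are $\delta_1\in(0,\delta_0]$, $\lambda_*$ and $C$ such that, for $|\phi|_2\le\delta_1$ and $\lambda\ge\lambda_*$, all test forms satisfy
\begin{equation}\label{eq:gap}
\int\big(1+\chi'(r)\big)|u|^2\le C\,Q(u).
\end{equation}
\end{prop}

\begin{proof}
Since $\chi'(r)\le\mu$ on $M$, Lemma \ref{lem:basic} reduces the claim to $\|u\|^2\le CQ(u)$. If this fails, there are $\phi_i\to0$ in $C^2$, $\lambda_i\to\infty$ and test forms $u_i$ with $\|u_i\|=1$ and $Q(u_i)\to0$. Here $D$, $w$ and $Q$ are those of $(\phi_i,\lambda_i)$. Pass to a subsequence converging weakly to some $u\in L^2$.

We first show that $u|_M\ne0$. For $r\ge-1/\mu$ we have $\chi'(r)\ge\mu/3\ge2C_0$, so Lemma \ref{lem:basic} gives $\int_{r\ge-1/\mu}|u_i|^2\le\frac12+o(1)$. On $M$ the weight is the fixed function $w_0$, so G\aa rding's inequality bounds $u_i$ in $H^1$ on compact subsets of the interior of $M$. By Rellich's lemma $u_i\to u$ strongly on $M_{-1/\mu}$, and thus $\|u\|_M^2\ge\frac12$.

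Next, $D_wu_i\to0$ implies that $\delbar(e^{w_0}u)=0$ in the interior of $M$. Finally, let $\alpha\in\Omega^{0,1}(M)$ and extend it smoothly to $M'$. Then
\[
(u_i,e^{-w}D\alpha)=(D_w^*u_i,e^{-w}\alpha)\longrightarrow0.
\]
By \eqref{eq:w} and dominated convergence, $e^{-w}D\alpha$ converges in $L^2$ to the form equal to $e^{-w_0}\delbar\alpha$ on $M$ and to zero outside. Hence $(u,e^{-w_0}\delbar\alpha)_M=0$. By the consequence of Theorem \ref{thm:kohn} we may let $\delbar\alpha$ tend to $e^{w_0}u$. This gives $\|u\|_M=0$, a contradiction.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}[Rigidity]\label{thm:rigid}
Let $(M,I,\sigma)$ be a compact holomorphic Poisson manifold with boundary which is $2$-convex and has $H^{0,2}(M,I)=0$. There are an integer $k_0$ and a number $\delta>0$ with the following property. If $L$ is a generalized complex deformation of $(I,\sigma)$ with $|\ve|_{k_0,M}<\delta$, then there is a real one-form $\xi$, smooth up to the boundary, such that $e^{d\xi}L$ is holomorphic Poisson on all of $M$.
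\end{thm}

\begin{thm}[Neighbourhood theorem]\label{thm:nbhd}
Let $Y$ be a compact Abelian Poisson brane in $(M,H,\J)$, where $M$ and $Y$ have no boundary, and let $I$ be the induced complex structure on $NY$. Suppose that the zero section has a compact neighbourhood $U\subset NY$ with smooth boundary which is $2$-convex and has $H^{0,2}(U,I)=0$. Then, in any adapted splitting, there is an exact two-form $B$ on a neighbourhood of $Y$ in $M$ such that $e^B\J e^{-B}$ is holomorphic Poisson.
\end{thm}

\begin{rem}
With $3$-convexity added to the hypotheses, these are Theorems 5.1 (in its quantitative form 7.4) and 5.3 of \cite{BCL}. There too the exact two-form is obtained after passing to an adapted splitting. The added hypothesis is not implied by $2$-convexity, as a spherical shell in $\C^4$ shows.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

\subsection{Moderate bounds}

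Assume the hypotheses of Theorem \ref{thm:rigid}. Extend $\sigma$ to a $(2,0)$-bivector on $M'$, and extend $\ve$ by a linear operator which is bounded in every $C^k$ norm \cite{Se}. This extends $L$ to a Lagrangian over $M'$. Its tensor $\cN_L$ vanishes on $M$, and hence to infinite order along $\del M$.

We use the standard smoothing operators $S_t$, $t\ge1$, on real one-forms on $M'$ (see \cite{Ha2}). For $k,l\ge0$ they satisfy
\begin{equation}\label{eq:S}
|S_t\eta|_{k+l}\le C_{k,l}\,t^l|\eta|_k,\qquad|\eta-S_t\eta|_k\le C_{k,l}\,t^{-l}|\eta|_{k+l}.
\end{equation}
Call a one-form $\xi$ \emph{$\lambda$-admissible} if it is a finite sum $\sum S_{t_i}\eta_i$ with $t_i\le\lambda$ and $\sum|\eta_i|_3\le\delta_2$. Then $|d\xi|_2\le C\delta_2$ and $|d\xi|_k\le C_k\lambda^k$. We fix $\delta_2>0$ so small that, whenever $|\ve|_2\le\delta_2$, the Lagrangian $e^{d\xi}L$ is again a graph and its $\phi$ satisfies $|\phi|_2\le\delta_1$.

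From now on $\pi,\phi,F,p,D,R$ refer to $e^{d\xi}L$, while $\ve$ remains the given deformation. The triple $(\pi,\phi,F)$ at a point $x$ is a fixed smooth function of $(x,\ve(x),d\xi(x))$, so the chain rule gives
\begin{equation}\label{eq:coef}
|\pi|_k+|\phi|_k+|F|_k\le C_k\lambda^k.
\end{equation}
Here and below, \emph{each constant may depend on an upper bound for finitely many derivatives of $\ve$, but not on $\lambda$ or on the $\lambda$-admissible form $\xi$.} Exponents called $c$ depend only on $n$. We enlarge $\lambda_*$ when necessary, independently of $\ve$; in particular we assume $16\rho\le\min(1,r_0)$.

A tensor $f$ depending on $(\xi,\lambda)$ is \emph{moderate} on a set if, for some $c$, it satisfies $|f|_k\le C_k\lambda^{k+c}$ there for all $k$. Products and derivatives of moderate tensors are moderate. For nonnegative quantities we write
\[
A\preceq A'\quad\text{if there is $c$ such that}\quad A\le C_m(\lambda^cA'+\lambda^{-m})\ \text{ for every } m.
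\]
This relation is transitive, and survives multiplying $A$ by a fixed power of $\lambda$. If $A_1,A_2\preceq A'$, then $A_1+A_2\preceq A'$ and $A_1A_2\preceq A'^2$.

\begin{lem}\label{lem:interp}
If $f$ is moderate on $M_{s+\rho}$, where $0\le s\le r_0/2$, then $|f|_{4,M_s}\preceq\|f\|_{M_{s+\rho}}$.
\end{lem}

\begin{proof}
A coordinate ball of radius $t=\lambda^{-2}$ about $x\in M_s$ lies in $M_{s+\rho}$. Compare $f$ on this ball with its Taylor polynomial of degree $m-1\ge4$. Since all norms on such polynomials are equivalent, for $k\le4$ we get
\[
|\nabla^kf(x)|\le C_m\big(t^{-k-n}\|f\|_{M_{s+\rho}}+t^{m-k}|f|_{m,M_{s+\rho}}\big)
\le C_m'\big(\lambda^{2n+8}\|f\|_{M_{s+\rho}}+\lambda^{c+8-m}\big).\qedhere
\]
\end{proof}

\subsection{Proof of the rigidity theorem}

\subsubsection*{Strategy}

We measure the error of a $\lambda$-admissible form $\xi$ by the number
\[
E(\xi,\lambda)=\|F\|_{M_{4\rho}}.
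\]
By Lemma \ref{lem:alg}, adding $\eta$ to $\xi$ changes $F$ by about $Dp\eta$, so we want to solve $D\alpha=-F$. We invert $\square$ and take the primitive that would be correct if $DF$ and $D^2$ vanished. A second use of \eqref{eq:gap} shows that the remainder is quadratic in $E$ on a smaller neighbourhood of $M$.

\subsubsection*{One step of the iteration}

\begin{prop}\label{prop:step}
Let $\lambda\ge\lambda_*$ and $\lambda'=\lambda^{3/2}$. Let $\xi$ be $\lambda$-admissible and put $E=E(\xi,\lambda)$. There is a real one-form $\eta$ on $M'$ such that
\[
|\eta|_3\preceq E\qquad\text{and}\qquad E(\xi+S_{\lambda'}\eta,\lambda')\preceq E^2,
\]
the second estimate holding whenever $\xi+S_{\lambda'}\eta$ is $\lambda'$-admissible.
\end{prop}

\begin{proof}
\emph{Step 1: approximate integrability.} By Taylor's theorem $|\cN_L|_{1,M_{4\rho}}\le C_m\rho^m$ for all $m$. Since $d\xi$ is closed, $e^{d\xi}$ carries $\cN_L$ to $\cN_{e^{d\xi}L}$. The components of the latter on the elements $\hat Z,\hat a$ are therefore combinations of those of $\cN_L$ with moderate coefficients, and their $C^1$ norms on $M_{4\rho}$ are $\preceq0$. Lemma \ref{lem:interp} gives $|F|_{2,M_{3\rho}}\preceq E$. By Lemma \ref{lem:alg}(a),
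\begin{equation}\label{eq:int}
|DF|_{0,M_{3\rho}}\preceq0,\qquad|R|_{1,M_{3\rho}}\preceq E.
\end{equation}

\emph{Step 2: the correction.} Put $f=e^{-w}F$. Then $|f|_k\le C_k\lambda^k$, and $\|f\|\preceq E$ by \eqref{eq:w}. By \eqref{eq:gap}, every test form $g$ satisfies $\|g\|\le C\|\square g\|$. The Hahn--Banach theorem, applied to the functional $\square g\mapsto(g,f)$, gives an $L^2$ form $u$ with
\[
\square u=f\ \text{ in the interior of } M',\qquad\|u\|\le C\|f\|.
\]
Dilate a coordinate ball of radius $1/\lambda$ about a point of $M_{r_0/2}$ to unit size. By \eqref{eq:coef} and the bounds on $dw$, the operator $\lambda^{-2}\square$ becomes a uniformly elliptic operator whose coefficients are bounded in every $C^k$, uniformly in $\lambda$. The components of $f$ are bounded in the same way, and those of $u$ have $L^2$ norm at most $C\lambda^n$. Interior elliptic regularity shows that $u$ is smooth and that $|u|_{k,M_{r_0/2}}\le C_k\lambda^{k+n}$. So $u$ is moderate on $M_{r_0/2}$, and Lemma \ref{lem:interp} gives
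\begin{equation}\label{eq:u}
|u|_{4,M_{r_0/3}}\preceq E.
\end{equation}
Fix a cutoff $\vartheta_0$ supported in $M_{r_0/3}$ and equal to $1$ on $M_{r_0/4}$. Let $\eta$ be the real one-form with
\[
p\eta=-\vartheta_0\,e^{w_0}D_w^*u.
\]
Then $\eta$ is moderate on $M'$ and $|\eta|_3\preceq E$.

\emph{Step 3: the remainder.} Let $\psi=f-D_wD_w^*u=D_w^*D_wu$. These two expressions give
\[
D_w\psi=e^{-w}DF-D_w^2D_w^*u,\qquad D_w^*\psi=(D_w^2)^*D_wu.
\]
By Lemma \ref{lem:alg}(b), $D_w^2\alpha=-R*(d\alpha+dw\wedge\alpha)$. Thus $D_w^2$ and its adjoint have order one, and by \eqref{eq:int} their coefficients are $\preceq E$ on $M_{3\rho}$. With \eqref{eq:int} and \eqref{eq:u} this gives
\[
G:=\|D_w\psi\|_{M_{3\rho}}+\|D_w^*\psi\|_{M_{3\rho}}\preceq E^2.
\]
The function $\vartheta=1-\kappa(r/\rho-1)$ equals $1$ on $M_{2\rho}$, vanishes outside $M_{3\rho}$, and has $|d\vartheta|^2\le C\lambda^{1/2}$. For an integer $l\ge2$, apply \eqref{eq:gap} to the test form $\vartheta^l\psi$:
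\[
\int(1+\chi')\vartheta^{2l}|\psi|^2\le CG^2+Cl^2\lambda^{1/2}\int_{2\rho\le r\le3\rho}\vartheta^{2l-2}|\psi|^2.
\]
Distinguishing whether or not $\vartheta^2\ge Cl^2\lambda^{-1/2}$, we see that
\[
Cl^2\lambda^{1/2}\vartheta^{2l-2}\le\lambda\vartheta^{2l}+C_l\lambda^{1-l/2}.
\]
The term $\lambda\vartheta^{2l}$ is absorbed on the left, because $\chi'\ge\lambda$ for $r\ge2\rho$. What remains is
\[
\|\psi\|^2_{M_{2\rho}}\le CG^2+C_l\lambda^{1-l/2}\|\psi\|^2_{M_{3\rho}}.
\]
Since $\psi$ is moderate on $M_{3\rho}$ and $l$ is arbitrary, $\|\psi\|_{M_{2\rho}}\preceq E^2$.

\emph{Step 4: the new error.} On $M_\rho$ we have $w=w_0$ and $\vartheta_0=1$, so $F+Dp\eta=e^{w_0}\psi$. Apply Lemma \ref{lem:alg}(c) with $b=dS_{\lambda'}\eta$, noting that $|\phi'-\phi|_0\le C|b|_0\le C'|\eta|_1$. Together with Lemma \ref{lem:alg}(b), it shows that on $M_\rho$ the new $(0,2)$-form is
\[
F'=e^{w_0}\psi+R*\eta-p\,d(\eta-S_{\lambda'}\eta)+O(|\eta|_1^2).
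\]
As $\eta$ is moderate, \eqref{eq:S} gives $|\eta-S_{\lambda'}\eta|_1\le C_l\lambda^{-3l/2}\lambda^{l+1+c}$ for every $l$, so the third term is $\preceq0$. The other three are $\preceq E^2$ in $L^2(M_\rho)$ by Steps 1--3. Finally $4(\lambda')^{-1/4}=4\rho^{3/2}\le\rho$, so the new error is at most $\|F'\|_{M_\rho}$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:rigid}}

Starting from $\xi_0=0$ and a number $\lambda_0$ to be chosen, define
\[
\lambda_{j+1}=\lambda_j^{3/2},\qquad\xi_{j+1}=\xi_j+S_{\lambda_{j+1}}\eta_j,\qquad E_j=E(\xi_j,\lambda_j),
\]
where $\eta_j$ is the form given by Proposition \ref{prop:step} for $(\xi_j,\lambda_j)$. As long as the forms involved are admissible, we have for one exponent $c\ge0$ and all $m$
\begin{equation}\label{eq:rec}
|\eta_j|_3\le C_m(\lambda_j^cE_j+\lambda_j^{-m}),\qquad E_{j+1}\le C_m(\lambda_j^cE_j^2+\lambda_j^{-m}).
\end{equation}

Put $s_0=2c+2$. The constant $C=C_{2s_0}$ involves only finitely many derivatives of $\ve$. So there is $k_0\ge2$ such that one value of $C$ serves for all $\ve$ with $|\ve|_{k_0}\le\delta_2$. Choose $\lambda_0\ge\max(\lambda_*,2C)$ so large that $\sum_j2C/\lambda_j\le\delta_2$. Then choose $\delta$ so small that $|\ve|_{k_0,M}<\delta$ implies $|\ve|_{k_0}\le\delta_2$ and $E_0\le\lambda_0^{-s_0}$.

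Suppose that $\xi_i$ is $\lambda_i$-admissible and $E_i\le\lambda_i^{-s_0}$ for all $i\le j$. The first inequality in \eqref{eq:rec} gives $|\eta_i|_3\le2C/\lambda_i$ for $i\le j$, so $\xi_{j+1}$ is $\lambda_{j+1}$-admissible. The second gives
\[
E_{j+1}\le2C\lambda_j^{c-2s_0}=2C\lambda_j^{-1}\lambda_{j+1}^{-s_0}\le\lambda_{j+1}^{-s_0}.
\]
Hence the sequence is defined for all $j$, and $E_j\le\lambda_j^{-s_0}$.

Now fix $\ve$. If $E_j=O(\lambda_j^{-s})$ for some $s\ge s_0$, then \eqref{eq:rec} with $m\ge2s$ gives
\[
E_{j+1}=O(\lambda_j^{c-2s})=O(\lambda_{j+1}^{-s-2/3}).
\]
Repeating this, we find that $E_j=O(\lambda_j^{-s})$ for every $s$, and by \eqref{eq:rec} the same holds for $|\eta_j|_3$. Since $|S_{\lambda_{j+1}}\eta_j|_{k+3}\le C_k\lambda_j^{3k/2}|\eta_j|_3$, the forms $\xi_j$ converge in every $C^k$ norm to a smooth real one-form $\xi$ on $M'$. Each $E_j$ is the norm of the corresponding $F$ over a set containing $M$, so the $(0,2)$-form of $e^{d\xi}L$ vanishes on $M$. As observed in Section \ref{sec:def}, this means that $e^{d\xi}L$ is holomorphic Poisson on $M$.\qed

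\subsection{Proof of the neighbourhood theorem}

Work in an adapted splitting, and identify a tubular neighbourhood of $Y$ with $NY$. Let $m_t$ be fibrewise multiplication by $t$ and put $\J_t=m_t^*\J$.

\begin{lem}\label{lem:scale}
As $t\to0$, the structures $\J_t$ converge smoothly on compact sets to a holomorphic Poisson structure $\J_0$ whose complex structure is $I$.
\end{lem}

\begin{proof}
Take coordinates $y$ on $Y$ and linear coordinates $x$ on the fibres. Give the frame elements $\del_x,\del_y,dy,dx$ the degrees $-1,0,0,1$. If $g(y,x)$ is a matrix entry of $\J$ which raises the degree by $\nu$, the corresponding entry of $\J_t$ is $t^\nu g(y,tx)$.

Along $Y$, the structure $\J$ preserves $N^*Y$ and $(N^*Y)^\perp$, so the entries with $\nu<0$ vanish at $x=0$. The entries with $\nu=-2$ are $P^{kl}=2\langle\J dx^k,dx^l\rangle$. The sections $s_k=dx^k-i\J dx^k$ of $L$ are conormal along $Y$. Since $\lb dx^k,\cdot\,\rb=0$,
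\[
\operatorname{Im}\lb s_k,s_l\rb=-\lb\J dx^k,dx^l\rb=-dP^{kl}.
\]
As $Y$ is Abelian, $P^{kl}$ vanishes to second order at $x=0$. By Taylor's theorem $\J_t$ extends smoothly to $t=0$, and the limit $\J_0$ is a generalized complex structure.

The entries which send vectors to covectors have $\nu>0$, except for those from $\del_y$ to $dy$. These vanish at $x=0$ because $\tau=TY\oplus N^*Y$ is invariant. So $\J_0$ preserves the tangent bundle and is holomorphic Poisson. Let $I_0$ be its complex structure, whose $(0,1)$-vectors are the tangent vectors in the $+i$-eigenbundle of $\J_0$.

On vertical vectors $\J_0$ acts as $\J$ does on $\T M|_Y/(N^*Y)^\perp=NY$. The $+i$-eigenspace there is the image of $L$, which $N^{*1,0}Y$ annihilates because $L$ is isotropic. Thus $I_0=I$ on vertical vectors.

Next let $\tilde v=X+b$ be a section of $L$ which along $Y$ lies in $\tau_\C$ and lifts a section $v$ of $T^{0,1}Y$. Then $m_t^*\tilde v$ converges to the linearization $X_0$ of $X$ along $Y$. This vector field covers $v$ and has type $(0,1)$ for $I_0$. In \eqref{eq:hol}, the vector part of $\tilde a$ vanishes on $Y$ and $X$ is tangent to $Y$. So $\delbar_va$ is the restriction to $Y$ of the Lie derivative along $X$ of the covector part of $\tilde a$. In terms of fibrewise linear functions this reads $\delbar_va=X_0(a)$. Hence $X_0$ annihilates the holomorphic coordinates described in Section \ref{sec:branes}, and has type $(0,1)$ for $I$ too. The fields $X_0$ and the vertical $(0,1)$-vectors span all $(0,1)$-vectors, so $I_0=I$.
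\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}]
By Lemma \ref{lem:scale}, Theorem \ref{thm:rigid} applies to $(U,\J_0)$ and to its deformation $\J_t$ for some small $t>0$. It gives a one-form $\xi$ such that $e^{d\xi}\J_te^{-d\xi}$ is holomorphic Poisson on $U$. The exact form $B=d\big((m_t)_*\xi\big)$ then has the required property on the neighbourhood $m_t(U)$ of $Y$.
\end{proof}

\subsubsection*{Points of complex type}

As in \cite{BCL}, Bailey's theorem follows by a second rescaling. Work in a chart with $H=0$, centred at a point where $\J$ preserves the cotangent space. The bivector block $P$ of $\J$ then vanishes at the origin. Let $\beta$ be the two-form block. Conjugation by $X+a\mapsto X+t^{-1}a$ preserves the classes of generalized complex structures, of holomorphic Poisson structures and of exact $B$-fields. It turns $m_t^*\J$ into a structure with off-diagonal blocks $t^{-1}P(tx)$ and $t\beta(tx)$. As $t\to0$ this converges to a holomorphic Poisson structure with constant complex structure. Theorem \ref{thm:rigid} on the unit ball of $\C^n$ now shows that an exact $B$-field makes $\J$ holomorphic Poisson near the point.

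\end{document}
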